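\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cy}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the embedding theorem for space functions of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The space function $s(n)$ of a finitely presented semigroup measures how long the intermediate words must be when the defining relations are used to connect two equal words of length at most $n$. Olshanskii proved that a finitely generated semigroup or monoid whose word problem is solved by a deterministic Turing machine of space complexity $f(n)$ embeds in a finitely presented monoid with space function equivalent to $f(n)$. We give a short proof, which uses one linear bounded automaton and no diagrams. The injectivity of the embedding and both estimates for $s(n)$ follow from a single action of words on a free product.
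\end{abstract}

\section{Introduction}\label{intro}

For an alphabet $X$, denote by $X^*$ the free monoid on $X$, by $1$ the empty word, and by $|w|$ the length of a word $w$. Let $P=\la X\mid R\ra$ be a semigroup or monoid presentation. A {\it derivation} over $P$ is a sequence of words
$$w=w_0\to w_1\to\dots\to w_t=w'$$
in which every step replaces an occurrence of one side of a relation from $R$ by the other side. We write $w=_Pw'$ if such a derivation exists. Its {\it space} is $\max_i|w_i|$, and $space_P(w,w')$ is the least space of a derivation from $w$ to $w'$. The {\it space function} of a finite presentation is
$$s(n)=\max\{space_P(w,w')\;:\; w=_Pw',\ |w|\le n,\ |w'|\le n\}.$$
Non-decreasing functions are compared as follows: $f\preceq g$ if for some positive integer $c$,
$$f(n)\le cg(cn)+cn\quad\text{for all } n\ge1,$$
and $f$, $g$ are {\it equivalent} if $f\preceq g$ and $g\preceq f$.

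Higman \cite{H} embedded every recursively presented group in a finitely presented one, and Murskii \cite{Mu} did the same for semigroups. Quantitative versions, in which the Dehn function of the larger semigroup or group is bounded in terms of the nondeterministic time complexity of the word problem, are due to Birget \cite{Bir} and to Birget, Olshanskii, Rips and Sapir \cite{BORS}. Olshanskii obtained the analogs for space, first for groups, with a wider set of elementary transformations \cite{O1}, and then for semigroups \cite{O2}. We reprove the main result of the latter paper. Here $DTM$ stands for a deterministic Turing machine that halts on every input.

\begin{theorem}[Olshanskii]\label{main}
Suppose that a $DTM$ of space complexity $f(n)$ solves the word problem in a finitely generated semigroup (monoid) $S$. Then there is a finitely presented monoid $P$ that contains $S$ as a subsemigroup (resp., submonoid) and has space function equivalent to $f(n)$.
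\end{theorem}

\begin{rk}
In our presentation of $P$, both sides of every relation have length at most $3$, and the space function satisfies
$$f(n)\le s(n+2),\qquad s(n)\le f(2n)+2n+3\qquad(n\ge1).$$
\end{rk}

We recall two of the consequences drawn in \cite{O2}.

\begin{cy}\label{pspace}
A finitely generated semigroup (monoid) has word problem in PSPACE iff it embeds in a finitely presented monoid whose space function is bounded by a polynomial.
\end{cy}

\begin{cy}\label{realiz}
Up to equivalence, the space complexity of every $DTM$ is the space function of a finitely presented monoid.
\end{cy}

The only earlier proof of Theorem \ref{main} known to us is that of \cite{O2}, and it has two long parts. First the given machine is rebuilt five times. The outcome is a symmetric one-tape machine that converts a word into any equal word, and whose space is under control on all configurations, reachable or not. Then arbitrary derivations are analyzed by surgery on planar diagrams (trapezia) and their bands, lenses, cups and caps. An additional free factor supplies the lower bound.

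Our machine converts nothing. It receives both sides of an equality $u=v$, padded with blanks and written one above the other on a read-only track, and it checks the equality within the squares it was given. The word $u$ can be moved on and off the tape in the start state, and the word $v$ in the accept state. Thus every command preserves both the length and the pair $(u,v)$, in whatever configuration it is applied. In place of diagrams, we read a word from left to right and, whenever possible, unload a tape as soon as its right endmarker arrives. The result is an element of a free product, and a direct check shows that the defining relations do not change it. This gives the injectivity and the upper bound. For the lower bound, we multiply $S$ beforehand by a fixed infinitely presented monoid and use the same invariant once more.

Several ingredients are borrowed. The general plan of simulating a machine by relations is that of \cite{Mu} and \cite{Bir}. Relations (\ref{aux}) are a variant of the auxiliary relations of \cite{O2}. From that paper we also take the use of separate left and right tape alphabets, the idea of reserving the work space before a computation starts, and the idea of running the given machine on all short inputs. The use of determinism in Lemma \ref{tail} goes back to Post \cite{P}. Coding pairs of words by two homomorphisms is familiar from the theory of transductions \cite{N}, and separating elements by an action on normal forms is van der Waerden's method \cite{W}. The proof of Theorem \ref{main} uses no result of \cite{O2}. It relies on two textbook facts, stated where they are needed: tape compression for Turing machines and the normal form in a free product of monoids.

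\section{Machines}\label{ma}

\subsection{Definitions}

Let $A$ be a finite generating set of $S$, and let $M$ be the given $DTM$. An input of $M$ is a word $uv'$, where $u,v$ are words over $A$ and $v'$ is the copy of $v$ in a disjoint alphabet; it is accepted iff $u=_Sv$. The {\it space complexity} $f(n)$ is the largest number of tape squares used by $M$ on an input of length at most $n$. In particular, $f$ is non-decreasing.

If $S$ is a semigroup, we adjoin a new identity to it. The empty word is then equal only to itself, so no machine is needed for pairs containing it. From now on $S$ is a monoid.

Consider the monoid
$$C=\la b,c\mid bc^kb=bb\ \ (k\ge1)\ra .$$
Two words are equal in $C$ iff they coincide after every $c$ lying between two $b$'s is deleted. Indeed, the relations perform this deletion and do not affect its result. A word with at most one $b$ is equal in $C$ to no other word. We will embed in $P$ the direct product
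$$E=S\times C,\quad\text{generated by } B=A\sqcup\{b,c\}.$$
It contains $S$ as a submonoid. The factor $C$ is needed only for the lower bound.

\subsection{The padded word problem}

Let $\Sigma$ be the alphabet of all pairs $(a_1,a_2)$ with $a_1,a_2\in B\cup\{1\}$. Define homomorphisms $h_1,h_2\colon\Sigma^*\to B^*$ by $h_i(a_1,a_2)=a_i$; thus $1$ serves as a blank. Put
$$L=\{x\in\Sigma^*\;:\; h_1(x)=_Eh_2(x)\ \text{ and }\ |x|\ge f(|h_1(x)|+|h_2(x)|)\}.$$

\begin{lemma}\label{lin}
The language $L$ is decidable by a $DTM$ in linear space.
\end{lemma}

\begin{proof}
Given $x$, let $n=|h_1(x)|+|h_2(x)|\le2|x|$. Run $M$ on all inputs of length at most $n$ in turn, reusing the space, and reject $x$ as soon as some run needs more than $|x|$ squares. Since $M$ always halts, this test terminates, and $x$ passes it iff $f(n)\le|x|$. In that case compare the projections of $h_1(x)$ and $h_2(x)$ to $A^*$ by one more run of $M$, which again needs at most $|x|$ squares. Compare their projections to $\{b,c\}^*$ by the deletion rule above.
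\end{proof}

\subsection{A machine with a read-only track}

A language decidable by a multi-tape $DTM$ in linear space is decidable by a deterministic {\it linear bounded automaton}, that is, by a one-tape $DTM$ confined to the squares of its input between two endmarkers. One places the tapes on parallel tracks and packs a fixed number of symbols in each square; see \cite[Chapter 12]{HU}. We take such an automaton for $L$, and let it keep its input on a separate track that is never changed.

Thus a letter of the tape alphabet $Y$ is a pair consisting of an input symbol from $\Sigma$ and a work symbol. For $x\in Y^*$, let $\rho(x)\in\Sigma^*$ be its input track, and write $h_i(x)$ for $h_i(\rho(x))$. Letters to the right of the head are written in a disjoint copy $\bar Y$ of $Y$. A configuration is a word $\alpha xq\bar z\omega$, where $\alpha,\omega$ are the endmarkers, $x,z\in Y^*$, and $q$ belongs to the set $Q$ of states.

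The left side of a command is a word $lqr$ with $l\in Y\cup\{\alpha\}$, $q\in Q$, $r\in\bar Y\cup\{\omega\}$, and different commands have different left sides. A command may change the state and the work symbols, and may carry the head over one tape letter, adding or removing its bar. So its two sides have length $3$, have the same input track, and are of the form
\begin{equation}\label{side}
\eps\,x\,q\,\bar z\,\delta\qquad(\eps\in\{1,\alpha\},\ \ x,z\in Y^*,\ \ q\in Q,\ \ \delta\in\{1,\omega\})
\end{equation}
with the same $\eps$ and the same $\delta$.

We add a first and a last stage to the automaton and call the result $N$. In the start state $q_1$, the head of $N$ moves to the left and blanks the work track; it leaves this state only on seeing $\alpha$. Then $N$ decides whether the input track belongs to $L$. If it does, the head goes to $\omega$ and enters the accept state $q_2$. This is the only way to enter $q_2$, and no command applies in that state.

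A {\it block} is a word (\ref{side}) with $\delta=\omega$, that is, a configuration whose left endmarker may be missing. At most one command applies to a block. The description of $N$ gives the following property, for $\eps\in\{1,\alpha\}$ and every $x\in Y^*$.

\begin{itemize}
\item[$(*)$] The computation starting with $\eps xq_1\omega$ reaches the state $q_2$ iff $\eps=\alpha$ and $\rho(x)\in L$. In that case it ends with a word $\alpha x'q_2\omega$, where $\rho(x')=\rho(x)$.
\end{itemize}

Put $Z=Y\sqcup\bar Y\sqcup Q\sqcup\{\alpha,\omega\}$ and $X=B\sqcup Z$. The {\it machine relations} are the equalities between the two sides of each command of $N$. For $w,w'\in X^*$ we write $w\approx w'$ if these words are connected by machine relations alone.

If some suffix of a word is a block, the longest such suffix is called the {\it tail} of the word. So a block $F$ is the tail of $pF$ iff $F$ begins with $\alpha$ or $p$ does not end with a letter of $Y\cup\{\alpha\}$.

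\begin{lemma}\label{tail}
Let $pF$ and $p'F'$ be words over $X$ with tails $F=\eps xq_i\omega$ and $F'=\eps'x'q_j\omega$, where $i,j\in\{1,2\}$. If $pF\approx p'F'$, then $p\approx p'$, $\eps=\eps'$ and $\rho(x)=\rho(x')$. If moreover $i\ne j$, then $\eps=\alpha$ and $\rho(x)\in L$.
\end{lemma}

\begin{proof}
Consider one application of a machine relation to any word $p_0F_0$ with tail $F_0$. The replaced subword has the form (\ref{side}).

If its state letter is that of $F_0$, then the subword lies in $F_0$, by the maximality of the tail. So $F_0$ turns into a block with the same $\eps$ and the same input track, and this block is the new tail.

Otherwise its state letter lies in $p_0$. Then so does the whole subword, because the first letter of $F_0$ is not in $\bar Y\cup\{\omega\}$. The last letter of $p_0$ either stays or becomes a letter of $Q\cup\bar Y\cup\{\omega\}$, and so $F_0$ remains the tail.

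By induction, $p\approx p'$, and $F$ is connected with $F'$ through blocks having the same $\eps$ and the same input track. This proves the first claim.

Now let $i=1$ and $j=2$, say. Call a block {\it good} if the computation starting with it reaches the state $q_2$, possibly in zero steps. If a command takes $F_1$ to $F_2$, then the state of $F_1$ is not $q_2$ and no other command applies to $F_1$. Hence $F_1$ is good iff $F_2$ is good. Since $F'$ is good, so is $F$, and $(*)$ completes the proof.
\end{proof}

\section{Defining relations and an invariant of derivations}

\subsection{The embedding homomorphism}

The monoid $P$ has generating set $X$. Its finitely many defining relations are the machine relations together with
\begin{equation}\label{aux}
y\,q_i\omega=q_i\omega\,h_i(y),\qquad \alpha q_i\omega=1\qquad(y\in Y,\ \ i=1,2).
\end{equation}
Applied from left to right, Relations (\ref{aux}) do not increase length. For every $x\in Y^*$ they give derivations
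\begin{equation}\label{unload}
xq_i\omega\to\dots\to q_i\omega\,h_i(x),\qquad \alpha xq_i\omega\to\dots\to h_i(x).
\end{equation}

\begin{lemma}\label{hom}
If $u,v\in B^*$ are equal in $E$ and $|u|,|v|\le n$, then $u=_Pv$ and $space_P(u,v)\le f(2n)+n+3$. In particular, the identity map on $B$ extends to a monoid homomorphism $\phi\colon E\to P$.
\end{lemma}

\begin{proof}
Padding $u$ and $v$ with blanks, we find $x\in Y^*$ of length $\max(n,f(2n))$ with $h_1(x)=u$ and $h_2(x)=v$. Then $\rho(x)\in L$. Property $(*)$ and the derivations (\ref{unload}), the one for $i=1$ taken backwards, give
$$u\to\dots\to\alpha xq_1\omega\to\dots\to\alpha x'q_2\omega\to\dots\to h_2(x')=v.$$
No word here is longer than $|x|+3$.
\end{proof}

\subsection{An action on a free product}\label{action}

Let $T$ be a monoid generated by $B$, and let $0\le m\le\infty$. We call the pair $(T,m)$ {\it admissible} if
$$h_1(x)=_Th_2(x)\quad\text{for all } x\in L \text{ with } |x|<m.$$
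The main example is $(E,\infty)$; finite values of $m$ will appear only in Lemma \ref{lower}. An admissible pair is fixed throughout this subsection.

Let $K$ be the monoid given by the generators $Z$ and the machine relations, and let $G=K*T$ be the monoid free product. Words over $X$ represent elements of $G$. Since machine relations preserve length, all words representing $g\in G$ have the same number of letters from $Z$. We denote this number by $\deg g$.

Choose a shortest word over $B$ for each element of $T$. A word over $X$ is {\it reduced} if each of its maximal subwords over $B$ is one of the chosen words. Any word becomes reduced when these subwords are replaced by the chosen words equal to them in $T$. Recall that every element of a free product of monoids is uniquely an alternating product of non-identity elements of the factors. No non-empty word over $Z$ is trivial in $K$, and therefore
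\begin{equation}\label{nf}
\text{reduced words } w,w' \text{ are equal in } G \text{ iff } w\approx w'.
\end{equation}

A reduced word $w$ is {\it ready} if it ends with $q_1\omega$ or $q_2\omega$. We then write $w=p\,\eps xq_i\omega$, where $\eps xq_i\omega$ is the tail, and unload the tail by (\ref{unload}). The result is
$$\widehat w=\begin{cases}p\,h_i(x)&\text{if }\eps=\alpha,\\ p\,q_i\omega\,h_i(x)&\text{if }\eps=1.\end{cases}$$

\begin{lemma}\label{well}
If two ready words $w,w'$ represent the same element of $G$, of degree at most $m$, then $\widehat w=_G\widehat{w'}$.
\end{lemma}

\begin{proof}
By (\ref{nf}), Lemma \ref{tail} applies to $w$ and $w'$. In its notation, $p=_Gp'$, $\eps=\eps'$ and $h_j(x')=h_j(x)$. This settles the case $i=j$. If $i\ne j$, then $\eps=\alpha$ and $\rho(x)\in L$. Since $|x|<m$, admissibility gives $h_i(x)=_Th_j(x)$, and so $p\,h_i(x)=_Gp'h_j(x')$.
\end{proof}

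For $a\in X$ and $g\in G$ with $\deg g<m$, we can now define an element of $G$:
$$g\circ a=\begin{cases}\widehat w&\text{if $a=\omega$ and $g\omega$ is represented by a ready word $w$,}\\ ga&\text{otherwise.}\end{cases}$$
Clearly $\deg(g\circ a)\le\deg g+1$. So, reading a word $w$ letter by letter, we define $g\circ w$ whenever $\deg g+|w|\le m$.

\begin{lemma}\label{inv}
If $w,w'\in X^*$ are connected by a derivation over $P$ of space at most $m$, then $1\circ w=1\circ w'$.
\end{lemma}

\begin{proof}
Consider one step $w_1rw_2\to w_1r'w_2$ of the derivation, and put $g=1\circ w_1$. It suffices to show that $g\circ r=g\circ r'$; both sides are defined since $\deg g\le|w_1|$. Let $e$ be a reduced word representing $g$. There are three kinds of relations.

{\bf Case 1:} a machine relation. Then $gr=gr'$ in $G$. The letter $\omega$ occurs either in neither of $r,r'$ or only at the end of both. So $g\circ r$ and $g\circ r'$ are obtained from the same element $gr=gr'$ by the same rule.

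{\bf Case 2:} $\alpha q_i\omega=1$. The word $e\alpha q_i\omega$ is ready and has tail $\alpha q_i\omega$. Hence $g\circ\alpha q_i\omega=g$.

{\bf Case 3:} $yq_i\omega=q_i\omega h_i(y)$. The words $eq_i\omega$ and $eyq_i\omega$ are ready. If the first has tail $\eps xq_i\omega$, then the second has tail $\eps xyq_i\omega$, after the same prefix. As $h_i(xy)=h_i(x)h_i(y)$, we obtain
$$g\circ yq_i\omega=(g\circ q_i\omega)\,h_i(y)=g\circ q_i\omega h_i(y).\qedhere$$
\end{proof}

\begin{lemma}\label{inj}
If $u,v\in B^*$ are connected by a derivation over $P$ of space at most $m$, then $u=_Tv$. In particular, $\phi\colon E\to P$ is injective.
\end{lemma}

\begin{proof}
Letters of $B$ act by right multiplication, so $1\circ u$ and $1\circ v$ are the elements of the free factor $T$ represented by $u$ and $v$. They coincide by Lemma \ref{inv}. For the last claim take $(T,m)=(E,\infty)$.
\end{proof}

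\section{The space function and completion of proofs}

Let $s(n)$ be the space function of our presentation of $P$.

\subsection{The upper bound}

\begin{lemma}\label{upper}
For every $n\ge1$, we have $s(n)\le f(2n)+2n+3$.
\end{lemma}

\begin{proof}
We use Subsection \ref{action} with $(T,m)=(E,\infty)$. A {\it move} is a step that does not increase length and either applies a defining relation of $P$ or replaces a subword over $B$ by a word over $B$ equal to it in $E$. Write $w\Rightarrow w'$ if a sequence of moves leads from $w$ to $w'$.

(a) {\it If $w=_Gr$ and $r$ is reduced, then $w\Rightarrow r$.} Indeed, replacing the maximal subwords of $w$ over $B$ by the chosen shortest words makes $w$ reduced. By (\ref{nf}), machine relations then lead to $r$.

(b) {\it For every $w\in X^*$ there is a word $w'$ representing $1\circ w$ such that $w\Rightarrow w'$.} This is trivial for the empty word. Suppose it holds for $w$, and let $g=1\circ w$ and $a\in X$. Then $wa\Rightarrow w'a$, and $w'a$ represents $ga$. If $g\circ a=ga$, we are done. Otherwise $ga$ is represented by a ready word $r$, and $\widehat r$ represents $g\circ a$. Then $w'a\Rightarrow r$ by (a), and $r\Rightarrow\widehat r$ by (\ref{unload}).

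Now let $w_1=_Pw_2$ with $|w_1|,|w_2|\le n$. By Lemma \ref{inv}, $1\circ w_1=1\circ w_2$. Let $r$ be a reduced word for this element. By (b) and (a), $w_1\Rightarrow r$ and $w_2\Rightarrow r$. All words in these two sequences have length at most $n$. So by Lemma \ref{hom}, each of the moves is realized by a derivation over $P$ of space at most $n+(f(2n)+n+3)$.
\end{proof}

\subsection{The lower bound and the final proofs}

\begin{lemma}\label{lower}
For every $n\ge1$, we have $f(n)\le s(n+2)$.
\end{lemma}

\begin{proof}
Let $T$ be the monoid with generators $B$ whose defining relations are all $u=v$ such that $u=_Ev$ and $|u|+|v|<n$. If $x\in L$ and $|x|<f(n)$, then $f(|h_1(x)|+|h_2(x)|)<f(n)$, and so $|h_1(x)|+|h_2(x)|<n$. Hence the pair $(T,f(n))$ is admissible.

We claim that $bc^nb\ne_Tbb$. Take a derivation over $T$ starting with $bc^nb$, and erase the letters of $A$ throughout. Each step now replaces a subword of length less than $n$ by a word equal to it in $C$. Such a subword of $bc^nb$ has at most one $b$, so the step changes nothing. Thus $bb$ is never reached.

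By Lemma \ref{inj}, no derivation over $P$ of space at most $f(n)$ connects $bc^nb$ with $bb$. But these words are equal in $E$, hence in $P$, and their lengths are at most $n+2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} By Lemmas \ref{hom} and \ref{inj}, the finitely presented monoid $P$ contains $E$ as a submonoid, and so it contains $S$ as required. Lemmas \ref{upper} and \ref{lower} give $s(n)\le f(2n)+5n$ and $f(n)\le s(3n)$ for $n\ge1$. Hence $s$ and $f$ are equivalent. \qed

\medskip

The corollaries are deduced as in \cite{O2}.

\medskip

\noindent{\bf Proof of Corollary \ref{pspace}.} The ``only if'' part follows from Theorem \ref{main}. Conversely, a nondeterministic machine can rewrite two given words in the generators of the larger monoid and guess a derivation between them, keeping only the current word and the target. Polynomial space suffices for this. By Savitch's theorem \cite{S}, nondeterministic and deterministic polynomial space coincide. \qed

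\medskip

\noindent{\bf Proof of Corollary \ref{realiz}.} Let a $DTM$ have space complexity $f(n)$. Consider the machine that, on an input of length $n$, runs the given one on all inputs of length at most $n$ and then accepts. It solves the word problem in the trivial monoid with space complexity equivalent to $f(n)$, and Theorem \ref{main} applies. \qed

\end{document}
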